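\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\co}{{\rm H}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\kw}{\mathcal{W}}
\newcommand{\kz}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
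\newcommand{\bU}{\mathbf{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lines on cubic fourfolds and sheaves of rank two]{Fano schemes of cubic fourfolds containing a plane and sheaves of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cubic fourfolds, Clifford algebras, moduli spaces of twisted sheaves}
\subjclass[2020]{14J35, 14D20, 14F08}

\begin{abstract}
We show that the Fano scheme of lines of every smooth cubic fourfold containing a plane, over any commutative ring, is a fine moduli space of slope-stable sheaves of rank two on the associated twisted (or noncommutative) K3 surface. Once the determinant is fixed by means of a bilinear form, the same holds for cubics with arbitrary singularities away from the plane. The rank cannot be lowered, and singular points on the plane cannot be allowed.
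\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the lines on a cubic fourfold which contains a plane. We identify the scheme parametrizing them with a moduli space of stable sheaves on a surface, working directly with the Clifford algebra that Kuznetsov attached to such a fourfold.

\smallskip

By a \emph{cubic fourfold} we mean a possibly singular hypersurface $Y\subseteq\PP^5$ of degree $3$ over a commutative ring, and $F(Y)$ denotes its \emph{Fano scheme of lines}. Suppose that $Y$ contains a plane $P$ and is smooth along it. Projection from $P$ turns the blow-up of $Y$ in $P$ into a fibration in quadric surfaces $\pi\colon\widetilde Y\to\PP^2$. Its even Clifford algebra $\kb_0$ is locally free of rank $8$ on $\PP^2$. Consider the condition
\begin{itemize}
\item[$(\ast)$] no other plane in $Y$ meets $P$ along a line.
\end{itemize}
If it holds, the centre of $\kb_0$ defines a double cover $S\to\PP^2$, and $\kb_0$ is the algebra of endomorphisms of a $\beta$-twisted bundle $\ke_0$ of rank $2$ on $S$, for a Brauer class $\beta$. The $\kb_0$-modules are then the same as the $\beta$-twisted sheaves.

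For a smooth complex cubic satisfying $(\ast)$, the surface $S$ is a K3 surface \cite{V} and $\Db(S,\beta)$ is the non-trivial component of $\Db(Y)$ \cite{Ku2}. For a smooth cubic violating $(\ast)$, the pair $(\PP^2,\kb_0)$ plays the role of a noncommutative K3 surface. Over an algebraically closed field it is derived equivalent to a twisted one \cite{Mo,CO}.

\smallskip

The link between $F(Y)$ and $(S,\beta)$ was found in \cite{MS}.

\begin{thm}\label{thm:MS}{\bf (Macr\`i--Stellari)}
Let $Y$ be a smooth complex cubic fourfold containing a plane. Then some moduli space of twisted sheaves on a K3 surface is birational to $F(Y)$. For generic $Y$, some moduli space of Bridgeland stable complexes in $\Db(S,\beta)$ is isomorphic to $F(Y)$.
\end{thm}

Much more is now known for smooth complex cubics. Addington \cite{Ad2} and Huybrechts \cite{Hu} determined when $F(Y)$ is birational to a moduli space of sheaves, respectively of twisted sheaves, on a K3 surface. Li, Pertusi and Zhao \cite{LPZ} proved that $F(Y)$ is always a moduli space of complexes in the Kuznetsov component, stable for the stability conditions of \cite{BLMS}. On a K3 surface, a method of Minamide, Yanagida and Yoshioka \cite{MYY} (see also \cite{BM}) converts stable complexes into stable twisted sheaves. These live on a Fourier--Mukai partner, and the method does not control their rank. The work closest to ours is due to van Geemen and Kapustka \cite{vGK}, who studied hyperk\"ahler fourfolds of Picard number two with a divisorial contraction. Their results describe $F(Y)$ as a moduli space of twisted sheaves of rank $2$ when $Y$ is a \emph{very general} complex cubic containing a plane.

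This leaves the following problem.

\begin{qn}\label{qn:main}
Is $F(Y)$ isomorphic to a moduli space of stable sheaves on $(S,\beta)$ itself without any genericity assumption, over any base, and for singular $Y$? How small can the rank be?
\end{qn}

Our first result answers this for smooth cubics. Let $\kb=\bigoplus_{n\in\ZZ}\kb_n$ be the graded Clifford algebra of $\pi$. For a right $\kb_0$-module $G$ put $G_n:=G\otimes_{\kb_0}\kb_n$. We call $G$ \emph{stable} if it is torsion-free on $\PP^2$ and all its non-zero submodules of smaller rank have smaller slope.

\begin{thm}\label{thm:main1}
Let $Y$ be a smooth cubic fourfold containing a plane, over any commutative ring. Then $F(Y)$ is a fine moduli space for the stable $\kb_0$-modules of numerical class $v=2[\kb_{-1}]-[\kb_{-2}]$. If $(\ast)$ holds, these are the slope-stable $\beta$-twisted sheaves of rank $2$ on $S$ of numerical class $[\ke_0]-[\mathrm{pt}]$.
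\end{thm}

There is no assumption on $\Pic(S)$, on $\beta$ or on the characteristic, which may be $2$.

\smallskip

For singular cubics, numerical invariants no longer suffice. Two singular points can produce first order deformations of our sheaves which do not come from $F(Y)$. The remedy is to fix the determinant. Since a sheaf on a singular surface need not have a finite locally free resolution, we do this with a bilinear form, as for the symplectic sheaves of G\'omez and Sols \cite{GS}.

\begin{thm}\label{thm:main2}
Let $Y$ be a cubic fourfold over any commutative ring which contains a plane $P$ and is smooth along $P$. Then $F(Y)$ is a fine moduli space for the stable $\kb_0$-modules $G$ with $\chi(G_n)=n^2$ for all $n$ which admit a special form (Definition \ref{def:forms}). If $(\ast)$ holds, these are the stable $\beta$-twisted sheaves $\kf$ of rank $2$ on $S$, with the same Euler characteristics, which admit a non-zero homomorphism $\Lambda^2\kf\to\Lambda^2\ke_0$.
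\end{thm}

Away from $P$ the singularities of $Y$ are unrestricted, and the identification is one of schemes.

These statements are optimal in several respects, as we prove in Section \ref{sec:sharp}. The form cannot be omitted from Theorem \ref{thm:main2}. If $Y$ is general among the cubics with a singular point on $P$, then $S$ is a smooth K3 surface, but $F(Y)$ is not a moduli space of stable sheaves or complexes on it. For very general $Y$, sheaves of rank less than $2$ do not suffice on any twisted K3 surface. Finally, when $(\ast)$ fails, $(\PP^2,\kb_0)$ cannot in general be replaced by a twisted K3 surface without increasing the rank.

\medskip

The proofs rest on three observations. Macr\`i and Stellari apply a functor of Kuznetsov to the ideal sheaf $I_l$ of a line. They get a torsion sheaf if $l\not\subseteq P$, and a complex if $l\subseteq P$. The first observation is that the same functor sends $I_l(1)$ to a torsion-free sheaf for \emph{every} line, up to a fixed shift. The second is that the even Clifford algebra of the exceptional divisor of $\widetilde Y$ is a subalgebra of $\kb_0$ whose generic fibre is always a division algebra. This controls stability uniformly and replaces the genericity assumptions. The third is that the total space of the family of all our Fano schemes is smooth over $\ZZ$, which reduces the comparison of scheme structures to a bound on tangent spaces.

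\medskip

Section \ref{sec:setting} constructs the module attached to a line and proves that it is stable. Theorem \ref{thm:main1} is proved in Section \ref{sec:smooth} and Theorem \ref{thm:main2} in Section \ref{sec:singular}. Section \ref{sec:sharp} contains the negative results.

Modules are coherent right modules, and their ranks and degrees are those of the underlying sheaves on $\PP^2$. Pull-backs and push-forwards are derived. Over a ring, $(\ast)$, stability and numerical conditions refer to geometric fibres, and families of modules are flat and taken up to line bundles on the base. We take $P$ to be a coordinate plane, as we may locally on the base.

\section{The algebraic setting and the modules attached to lines}\label{sec:setting}

In this section we collect what we need about the Clifford algebra, and we compute the modules which form the universal family in both main theorems.

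\subsection{The quadric fibration}\label{subsec:fibration}

Let $k$ be a ring and let $V=k^6$, with coordinates $a_1,a_2,a_3,x_1,x_2,x_3$. Let $A=\{x=0\}$, with basis $e_1,e_2,e_3$, and put $P=\PP(A)$ and $\PP^2=\PP(V/A)$. A cubic $Y$ containing $P$ has an equation
\begin{equation}\label{eq:f}
f=\sum_j x_jQ_j(a)+\sum_i a_iR_i(x)+c(x),
\end{equation}
with $Q_j$ and $R_i$ quadratic and $c$ cubic. It is smooth along $P$ if and only if $Q_1,Q_2,Q_3$ have no common zero on $P$. \emph{We assume this until the end of Section \ref{sec:singular}.}

On $\PP^2$ let $E=(A\otimes\ko)\oplus\ko(-1)\subseteq V\otimes\ko$, and let $e\in\co^0(E(1))$ be the inclusion of the second summand. Define a quadratic form $q\colon E\to\ko(1)$ by
\[
q(a+te)=\sum_j x_jQ_j(a)+t\sum_i a_iR_i(x)+t^2c(x).
\]
The blow-up $\sigma\colon\widetilde Y\to Y$ of $P$ is the divisor $\{q=0\}$ in $\PP(E)$. Its exceptional divisor is
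\[
D=\Big\{\sum_j x_jQ_j(a)=0\Big\}\subseteq P\times\PP^2 .
\]
It has class $H-h$ on $\widetilde Y$, where $H$ and $h$ are the hyperplane classes of $\PP^5$ and $\PP^2$.

The graded Clifford algebra $\kb=\bigoplus_{n\in\ZZ}\kb_n$ is generated by $E$, in degree $1$, over the central subalgebra $\bigoplus_{m\in\ZZ}\ko(m)$, with $\ko(m)$ in degree $2m$. The relations are $\xi^2=q(\xi)$ (see \cite{Ku1,ABB}). Thus $\kb_{n+2}=\kb_n(1)$. The ordered monomials in a local basis of $E$ form a local basis of $\kb$. We write $b\mapsto\bar b$ for the anti-involution fixing $E$.

Let $\kc\subseteq\kb$ be the Clifford algebra of $q|_{A\otimes\ko}$. Then
\begin{equation}\label{eq:split}
\begin{gathered}
\kc_0\cong\ko\oplus\ko(-1)^{\oplus3},\qquad\kc_1\cong\ko^{\oplus3}\oplus\ko(-1),\\
\kb=\kc\oplus\kc e=\kc\oplus\xi\kc\quad\text{for all }\xi\in e+\co^0(\kc_3).
\end{gathered}
\end{equation}
Hence
\[
\deg\kc_n=2n-3,\quad\chi(\kc_n)=\tfrac{(n+1)(n+2)}{2},\quad\deg\kb_n=4n-12,\quad\chi(\kb_n)=n^2+2.
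\]
We have $\co^0(\kb_1)=A$. The space $\co^0(\kb_2)=\co^0(\kc_2)$ is an extension of $\Lambda^2A$ by the linear forms in $x$, and
\[
\co^0(\kb_3)=\co^0(E(1))\oplus k\,e_1e_2e_3=\co^0(\kc_3)\oplus k\,e .
\]

Locally on $\PP^2$ some $a\in A$ is invertible in $\kb$. So for a $\kb_0$-module $G$ the sheaves $G_n=G\otimes_{\kb_0}\kb_n=G\otimes_{\kc_0}\kc_n$ are locally isomorphic to $G$. They form a graded $\kb$-module, and $\co^i(G_n)=\Ext^i(\kb_{-n},G)$. We use the same notation for $\kc_0$-modules.

The next lemma is essentially well known (cf.\ \cite[Prop.\ 3.13]{Ku1}). We give a proof that covers characteristic $2$ and generically degenerate $q$.

\begin{lem}\label{lem:centre}
For a local basis $v_1,\dots,v_4$ of $E$ put $z=v_1v_2v_3v_4+v_4v_3v_2v_1$.

{\rm (i)} The element $z$ and the elements $\bar bb$, for $b\in\kb$ homogeneous, commute with $\kb_0$.

{\rm (ii)} If $(\ast)$ holds, then $z$ is not a scalar at any point, the centre of $\kb_0$ is $\kz=\ko\oplus\ko(-3)$, and $\kb_0$ is an Azumaya algebra of rank $4$ over $\kz$.
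\end{lem}

\begin{proof}
Part (i) consists of polynomial identities with integer coefficients, so it can be checked over a field of characteristic $0$. There, an even element fixed by the involution is a combination of $1$ and of the product of the vectors of an orthogonal basis. Both commute with $\kb_0$.

Under $(\ast)$, each geometric fibre of $\pi$ is smooth or a cone over a smooth conic. So, \'etale locally, $E$ has a subbundle of rank $3$ cutting out smooth conics. Its even Clifford algebra is Azumaya of rank $4$ \cite[Ch.\ IV, \S3]{Kn}, and $\kb_0$ is therefore the tensor product of this algebra and its centralizer. The centralizer is locally free of rank $2$, hence commutative and equal to $\kz$.

In the basis of ordered monomials, the coefficient of $v_1v_2v_3v_4$ in $z$ is $2$. Up to sign, the coefficients of the six monomials $v_iv_j$ are the values of the polar form of $q$ on the six pairs of distinct basis vectors. Thus $z$ is a scalar only at points of characteristic $2$ where $q$ is a square, and $(\ast)$ excludes these. Taking the basis $e_1,e_2,e_3,e$ gives $\kz=\ko\oplus\ko(-3)z$.
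\end{proof}

So under $(\ast)$ we have $S=\mathrm{Spec}\,\kz$ and $\kb_0=\mathcal{E}nd(\ke_0)$, and a twisted sheaf $\kf$ corresponds to the module $\sHom(\ke_0,\kf)$.

\smallskip

Let $\tau\colon\kb_0\to\ko(-3)\cong\omega_{\PP^2}$ be the coefficient of $e_1e_2e_3e$. The pairing $(b,b')\mapsto\tau(bb')$ between $\kb_{-n}$ and $\kb_n$ is perfect, because it induces the wedge product on the associated graded algebra. Serre duality on $\PP^2$ gives, for every family of modules $G$ over $k$,
\begin{equation}\label{eq:dual}
\Hom(G,\kb_{-n})\cong\Hom_k(\co^2(G_n),k).
\end{equation}
For $n=0$ the pairing is symmetric, as one checks in characteristic $0$ with an orthogonal basis. So $\kb_0\cong\sHom(\kb_0,\omega_{\PP^2})$ as bimodules. If $k$ is a field and $G$ is \emph{perfect}, i.e., locally of finite projective dimension over $\kb_0$, it follows that
\begin{equation}\label{eq:serre}
\Ext^i(G,G')\cong\Ext^{2-i}(G',G)^\vee .
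\end{equation}

\subsection{Stability}\label{subsec:stability}

In this subsection $k$ is an algebraically closed field.

\begin{lem}\label{lem:division}
{\rm (i)} Every non-zero homogeneous element of the generic fibre of $\kc$ is invertible. In particular, the rank of a $\kc_0$-module is divisible by $4$.

{\rm (ii)} A torsion $\kc_0$-module has even degree.
\end{lem}

\begin{proof}
The projection $D\to P$ is a $\PP^1$-bundle, so $\Pic(D)=\ZZ H\oplus\ZZ h$. Every divisor on $D$ thus has even degree on the generic fibre of $D\to\PP^2$, and this conic has no rational point. In other words, if $K$ is the function field of $\PP^2$, all non-zero vectors of $A_K$ are invertible. Let $0\neq b\in(\kc_0)_K$. As $A_K$ has codimension $1$ in $(\kc_1)_K$, there is $0\neq a\in A_K$ with $ba\in A_K$. Then $a$ and $ba$ are invertible, and so is $b$. This proves (i).

Let $T$ be a torsion module of degree $m$. On $P\times\PP^2$, multiplication by the tautological vector is a map $\ko_P(-1)\boxtimes T_{-1}\to\ko_P\boxtimes T_0$ which is invertible outside $D$. Its kernel and cokernel are supported on a proper closed subset of $D$. So $\mathrm{ch}_2$ of the target minus the source is the class of a divisor on $D$, namely
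\[
(iH+jh)(2H+h)=2iH^2+(i+2j)Hh+jh^2,\qquad i,j\in\ZZ .
\]
Since $\deg T_{-1}=\deg T_0=m$, the same class equals $mHh$ plus a multiple of $h^2$. Therefore $i=0$ and $m=2j$.
\end{proof}

\begin{lem}\label{lem:stable}
{\rm (i)} A $\kb_0$-submodule of rank $4$ of $\kb_n$ has degree at most $2n-9$. Hence $\kb_n$ is stable, and so is every submodule of $\kb_1$ of rank $8$ and degree $-12$.

{\rm (ii)} A slope-semistable $\kb_0$-module of rank $8$ and degree $-12$ is stable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:division} (i), a submodule of rank $4$ of $\kb_n$ intersects $\kc_n$ trivially. So it embeds into the bundle $\kb_n/\kc_n\cong\kc_{n-3}$, which has rank $4$ and degree $2n-9$. This gives (i).

If $N$ is a torsion-free $\kc_0$-module of rank $4$, then $N(-m)$ embeds into $\kc_0$ for $m\gg0$. By Lemma \ref{lem:division} (ii), $\deg N$ is odd. In particular it is not $-6$, which gives (ii).
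\end{proof}

A module with $\chi(G_n)=n^2$ has rank $8$ and $\deg G_n=4n-12$. For such modules, stability and semistability in the sense of slopes and in the sense of Gieseker therefore all agree. We will often use that a non-zero map between stable modules of the same slope is injective.

\subsection{From ideal sheaves to Clifford modules}\label{subsec:lines}

Let $\zeta\colon\ko(-H)\to E$ be the tautological vector on $\PP(E)$. Following \cite[Sect.\ 4]{Ku1}, define $\ks$ by the exact sequence of right $\kb_0$-modules
\begin{equation}\label{eq:spinor}
0\longrightarrow\kb_0(-H)\xrightarrow{\ \zeta\cdot\ }\kb_1\longrightarrow\ks\longrightarrow0
\end{equation}
on $\PP(E)$. As $\zeta^2=q$, it is a sheaf on $\widetilde Y$. Completing $\zeta$ to a local basis of $E$ shows that $\ks$ is locally free of rank $4$ on $\widetilde Y$. It also shows that $\zeta$ identifies $\ks$ with the kernel of $\zeta\colon\kb_2(H)\to\kb_3(2H)$ on $\widetilde Y$, compatibly with restriction to subschemes. Put
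\[
\Theta(-):=\pi_*(\sigma^*(-)\otimes\ks),\qquad G_l:=\Theta(I_l),
\]
where $I_l\subseteq\ko_Y$ is the ideal sheaf of a line $l$. Up to a shift and a twist by $\kb_1$, this is the functor used in \cite{MS}, applied to $I_l(H)$ in place of $I_l$. From \eqref{eq:spinor} we get
\begin{equation}\label{eq:push}
\pi_*\ks=\kb_1,\qquad\pi_*\ks(-H)=\pi_*\ks(-2H)=0 .
\end{equation}

A line disjoint from $P$ projects isomorphically onto a line $\{y=0\}\subseteq\PP^2$. It is the image of $\{y=0\}$ under a section $\xi\in e+\co^0(A\otimes\ko(1))$ of $E(1)$, unique modulo $yA$, and it lies in $Y$ if and only if $y$ divides $q(\xi)$.

A line in $Y$ meeting $P$ in one point has the form $\PP(W)$, where $W$ is an isotropic plane in a fibre $E(x)$. For any isotropic plane $W\subseteq E(x)$, the quotient $\kb(x)/W\kb(x)$ has dimension $2$ in each degree (compare \cite{Ad1}). Let $I_W\subseteq\kb_0$ be the kernel of the map to its part of degree $0$.

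\begin{prop}\label{prop:lines}
Let $k$ be an algebraically closed field and let $l=\PP(W)$ be a line in $Y$.
\begin{itemize}
\item[(a)] If $l\cap P=\emptyset$, then $G_l=y\kb_{-1}+\xi\kb_{-2}=y\kc_{-1}\oplus\xi\kc_{-2}\subseteq\kb_1$. This formula holds over any ring.
\item[(b)] If $l\cap P$ is a point, then $G_l\cong I_W$.
\item[(c)] If $l\subseteq P$ and $w_1,w_2$ is a basis of $W$, then $G_l$ is the cokernel of the injective map $\kb_{-2}\to\kb_{-1}^{\oplus2}$, $b\mapsto(w_1b,w_2b)$.
\end{itemize}
In all cases $G_l$ is a stable module with $\chi((G_l)_n)=n^2$, and its isomorphism class determines $l$.
\end{prop}

\begin{proof}
By \eqref{eq:push} there is an exact triangle $G_l\to\kb_1\to\Theta(\ko_l)$.

In case (a), $\Theta(\ko_l)=\pi_*(\ks|_l)=\kb_1/(y\kb_{-1}+\xi\kb_{-2})$. The second equality in (a) follows from $\kb=\kc\oplus\xi\kc$, since $y$ divides $\xi^2$.

In case (b), choose a basis $p,w$ of $W$ with $p\in A$. There are local coordinates on $Y$ at $[p]$ in which $P=\{u_1=u_2=0\}$ and $l=\{u_2=u_3=u_4=0\}$. The sequence $u_2,u_3,u_4$ remains regular on $\widetilde Y$. Thus $\sigma^*\ko_l$ is the structure sheaf of the nodal curve $l'\cup\gamma$, where $l'$ is the strict transform of $l$ and $\gamma=\sigma^{-1}([p])$. The map $\pi$ embeds $\gamma$ as the line $\{q(p)=0\}$ and contracts $l'$ to $x$. As $\ks|_{l'}$ is globally generated, $\co^1(\ks|_{l'}(-1))=0$, and we obtain an exact sequence of sheaves
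\[
0\longrightarrow\co^0(\ks|_{l'}(-1))\longrightarrow\Theta(\ko_l)\longrightarrow\kb_1/p\kb_0\longrightarrow0 .
\]
Since $\kb(x)$ is a free left module over the exterior algebra of $W$, the description of $\ks$ as a kernel gives
\[
\co^0(\ks|_{l'}(-1))=\{b\in\kb_2(x):Wb=0\}=wp\,\kb_0(x).
\]
On $l'$ we have $\zeta=\lambda p+\mu w$ and $\zeta pb=\mu\,wpb$. So the induced map $p\kb_0\to wp\,\kb_0(x)$ is $pb\mapsto wp\,b(x)$. It is surjective with kernel $pI_W$. Hence $G_l=pI_W\cong I_W$.

In case (c), the Koszul resolution of $I_P$ near $P$ and the triviality of $\det N_{P/Y}$ give an exact sequence
\[
0\longrightarrow\ko_D(H-h)\longrightarrow\sigma^*I_P\longrightarrow\ko_{\widetilde Y}(h-H)\longrightarrow0 .
\]
Using \eqref{eq:push} and the restriction of \eqref{eq:spinor} to $P\times\PP^2$, we find
\begin{align*}
\Theta(I_P(-H))&=\pi_*(\ks|_D(-h))=\kb_{-1},\\
\Theta(I_P)&=\pi_*(\ks|_D(H-h))=\mathrm{cone}(\kb_{-2}\to A^\vee\otimes\kb_{-1}).
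\end{align*}
A linear form $\lambda$ cutting out $l$ in $P$ induces the map $b\mapsto\lambda|_A\otimes b$ between these objects. It also gives an exact sequence $0\to I_P(-H)\to I_P\oplus\ko_Y(-H)\to I_l\to0$. As $\Theta(\ko_Y(-H))=0$, we conclude that $G_l=\mathrm{cone}(\kb_{-2}\to W^\vee\otimes\kb_{-1})$, with the map stated in (c).

This map is injective on the fibre at $x$ unless $\sum x_jQ_j$ vanishes on $W$. That happens for at most one $x$, because the $Q_j$ have no common zero on $l$. So $G_l$ is a sheaf of projective dimension at most $1$ over $\ko$ which is locally free outside a point, and it is therefore torsion-free. The map $(b_1,b_2)\mapsto w_1^2b_2-w_2w_1b_1$ descends to a generically surjective map $G_l\to\kb_1$, which must be injective.

In each of the three cases the description gives $\chi((G_l)_n)=n^2$, and $G_l$ embeds into $\kb_1$. It is stable by Lemma \ref{lem:stable}.

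It remains to recover $l$ from $G=G_l$. The space $\co^0(G_1)$ is $ky$ in case (a), $W\cap A$ in case (b) and $W^\vee$ in case (c). Moreover $G$ is locally free in case (a) but not in case (b). So $G$ determines the case. In case (a), $\Hom(G,\kb_1)\cong\co^2(\kc_{-2}\oplus\kc_{-3})^\vee\cong k$. So $G$ determines the subspaces $ky\subseteq\co^0(\kb_2)$ and $yA\oplus k\xi\subseteq\co^0(\kb_3)$, and hence $l$. In case (b), the inclusion $G\subseteq G^{\vee\vee}=\kb_0$ determines $x$ and $W$. In case (c), the kernel of $\co^0(G_1)\otimes A\to\co^0(G_2)$ is spanned by the inclusion $W\subseteq A$, viewed in $W^\vee\otimes A$.
\end{proof}

\section{Smooth cubics and moduli spaces of sheaves}\label{sec:smooth}

Here we prove Theorem \ref{thm:main1}. Section \ref{subsec:universal} sets up a comparison over the universal base, which will serve for Theorem \ref{thm:main2} as well. In Section \ref{subsec:proof1} we show that there are no stable modules of class $v$ besides the $G_l$.

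\subsection{The universal Fano scheme}\label{subsec:universal}

The equation \eqref{eq:f} has $46$ coefficients. Let $\bU\subseteq\mathbb{A}^{46}_\ZZ$ be the open set of cubics smooth along $P$, and let $\bF\subseteq\bU\times\mathrm{Gr}(2,6)$ be the relative Fano scheme.

\begin{lem}\label{lem:smooth}
The scheme $\bF$ is smooth over $\ZZ$ of relative dimension $50$, and the pairs $(f,l)$ with $l\cap P=\emptyset$ are dense in it.
\end{lem}

\begin{proof}
The scheme $\bF$ is the zero locus of a section of a bundle of rank $4$, whose fibre at $(f,l)$ is the space of cubic forms on $l$. The image of the differential is spanned by the restrictions of the cubics containing $P$, and by the products of linear forms with the partial derivatives of $f$. If $l\cap P=\emptyset$, the former give everything. If $l\cap P$ is a point, they give the forms vanishing there, and some partial derivative does not vanish there. If $l\subseteq P$, the partial derivatives are binary quadrics without common zeros, and these generate all binary cubics. So the differential is always surjective. The loci in the last two cases have relative dimensions $6+43$ and $2+46$, both less than $50$.
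\end{proof}

Stability is an open condition, and stable modules are simple. Thus the families of stable modules with $\chi(G_n)=n^2$ form a $\mathbb{G}_m$-gerbe over an algebraic space $\bM$, locally of finite type over $\bU$. By Lemma \ref{lem:stable} this is a Gieseker moduli problem as in \cite{Si,La} (see also \cite{HS}), but we will not need its projectivity.

Apply $\Theta$ to the ideal sheaf of the universal line. The result $\kg$ is a bounded complex, as $\sigma$ has finite Tor-dimension. Since $Y$, $\widetilde Y$ and the universal line are flat over the base, the derived fibres of $\kg$ are the sheaves $G_l$. So $\kg$ is a flat family of stable modules and defines a morphism
\[
u\colon\bF\longrightarrow\bM .
\]
By Proposition \ref{prop:lines}, $u$ is injective on geometric points. Tangent spaces below are taken at geometric points and relative to $\ZZ$.

\begin{lem}\label{lem:criterion}
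Let $\bN$ be a locally closed subspace of $\bM$ through which $u$ factors near $(f,l)$. If the tangent space of $\bN$ at $u(f,l)$ has dimension at most $50$, then $u\colon\bF\to\bN$ is an open immersion near $(f,l)$.
\end{lem}

\begin{proof}
As $u$ is injective on geometric points, it suffices to show that it is \'etale at $(f,l)$. By the Jacobian criterion, some affine \'etale neighbourhood $N$ of $u(f,l)$ in $\bN$ is closed in a connected smooth $\ZZ$-scheme $N'$ of relative dimension at most $50$. The scheme $X=\bF\times_{\bN}N$ is smooth over $\ZZ$ of relative dimension $50$, and $X\to N'$ is injective on geometric points. Looking over $\QQ$, we see that each component of $X$ dominates $N'$. Hence $X$ is irreducible, $X\to N'$ is birational, and $N=N'$. By Zariski's Main Theorem, $X\to N'$ is an open immersion.
\end{proof}

\begin{cor}\label{cor:open}
The morphism $u\colon\bF\to\bM$ is an open immersion near $(f,l)$ if $l\subseteq P$ or if $Y$ is smooth. In the second case $G_l$ has numerical class $v$.
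\end{cor}

\begin{proof}
If $l\subseteq P$, then $G_l$ is perfect of class $v$ by Proposition \ref{prop:lines} (c).

Suppose that $Y$ is smooth. The category $\Db(\PP^2,\kb_0)$ embeds fully faithfully into $\Db(\widetilde Y)$ (\cite[Thm.\ 4.2]{Ku1}; see \cite[Sect.\ 2]{ABB} for arbitrary characteristic). As $\widetilde Y$ is smooth, two modules have only finitely many non-zero $\Ext$ groups, so every module is perfect. Moreover, $F(Y)$ is a smooth connected fourfold \cite{AK}. Hence all $G_l$ have the same numerical class, which is $v$.

In both cases $\chi(G_l,G_l)=2\chi((G_l)_1)-\chi((G_l)_2)=-2$. By \eqref{eq:serre}, $\Ext^1(G_l,G_l)$ has dimension $4$. So the tangent space of $\bM$ has dimension at most $46+4$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}\label{subsec:proof1}

The argument for the next lemma is Mukai's \cite{Mu}, in the form given to it by Kaledin, Lehn and Sorger \cite[Sect.\ 4]{KLS}.

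\begin{lem}\label{lem:mukai}
If $Y$ is smooth over an algebraically closed field, then every stable module of numerical class $v$ is isomorphic to some $G_l$.
\end{lem}

\begin{proof}
Let $p_1,p_2$ be the projections of $F(Y)\times\PP^2$. For a stable module $N$ of class $v$, consider the perfect complex $K_N=p_{1*}\mathrm{R}\sHom_{\kb_0}(p_2^*N,\kg)$. Its fibre at $l$ computes $\Ext^*(N,G_l)$. For any vector bundle $\kf$ on $F(Y)$,
\[
\chi(K_N\otimes\kf)=\chi\big(N,p_{2*}(\kg\otimes p_1^*\kf)\big).
\]
So the Chern numbers of $K_N$ do not depend on $N$. If $N$ is none of the $G_l$, then only $\Ext^1$ is non-zero, by stability and \eqref{eq:serre}. Then $K_N[1]$ is a bundle of rank $2$, and $c_4(-[K_N])=0$.

Now take $N=G_l$. Away from $l$, the complex $K_N[1]$ is again a bundle of rank $2$. Near $l$, the complex $K_N$ is represented by a complex $\ko\to\ko^{\oplus4}\to\ko$ whose differentials vanish at $l$. Their linear parts are given by Yoneda product with the Kodaira--Spencer map $T_lF(Y)\to\Ext^1(N,N)$. This map is bijective by Corollary \ref{cor:open}, and the Yoneda pairing on $\Ext^1(N,N)$ is perfect by \eqref{eq:serre}. Hence the entries of each differential generate the maximal ideal of $l$.

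Let $\rho$ be the blow-up of $F(Y)$ at $l$, with exceptional divisor $Z$. The second cohomology sheaf of $\rho^*K_N$ is $\ko_Z$. The first is an extension of a bundle $\kw$ of rank $2$ by $\ko_Z(Z)$, and the others vanish. So $\rho^*c(-[K_N])=c(\kw)(1-Z^2)$, and
\[
0=\deg c_4(\kw)=\deg c_4(-[K_N])+Z^4=\deg c_4(-[K_N])-1 .
\]
Thus $\deg c_4(-[K_N])=1$ for all $N$, and the first case does not occur.
\end{proof}

Over the locus of smooth cubics, $u$ is therefore an open immersion whose image consists exactly of the stable modules of class $v$. This is preserved by any base change $\mathrm{Spec}\,k\to\bU$. The family $\kg$ trivializes the gerbe, so the moduli space is fine. Under $(\ast)$, the module $I_W$ corresponds to the kernel of a surjection from $\ke_0$ onto the structure sheaf of a point of $S$. Hence $v=[\ke_0]-[\mathrm{pt}]$, and Theorem \ref{thm:main1} is proved.

\section{Singular cubics and fixed determinants}\label{sec:singular}

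When $Y$ is singular, the modules $G_l$ need not be perfect, and neither Serre duality nor Mukai's argument is available. We replace them by an explicit description of all points of $\bM$. We then introduce forms and prove Theorem \ref{thm:main2}.

\subsection{A classification of stable modules}\label{subsec:classification}

\begin{prop}\label{prop:types}
Let $k$ be an algebraically closed field, and let $G$ be a stable module with $\chi(G_n)=n^2$ for all $n$. Then $G$ is of one of the following types.
\begin{itemize}
\item[(I)] $G\cong G_l$ for a line $l\subseteq P$.
\item[(II)] $G$ is a submodule of colength $2$ in $\kb_0$, and $\co^1(G_1)=\co^1(G_2)=0$.
\item[(III)] $G\cong y\kc_{-1}\oplus\xi\kc_{-2}\subseteq\kb_1$, where $0\neq y\in\co^0(\kc_2)$ and $\xi\in e+\co^0(\kc_3)$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with a criterion: \emph{if $s_1,s_2\in\co^0(G_1)$ are independent and $s_1A+s_2A$ has dimension at most $5$, then $G$ is of type} (I). Indeed, there is a non-trivial relation $s_1w_1+s_2w_2=0$. Multiplication by $0\neq w\in A$ is injective on $G_1$, since $w^2$ is a non-zero linear form. So $w_1$ and $w_2$ are independent, and they span a line $l\subseteq P$. By Proposition \ref{prop:lines} (c) we get a non-zero map $G_l\to G$. It is injective by stability, and bijective because the Hilbert polynomials agree.

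Suppose first that $\Hom(G,\kb_0)\neq0$. Then $G\subseteq\kb_0$, with quotient $N$ of length $2$. Some linear form does not annihilate $N$, so $h^0(G_2)\leq5$. If $h^0(G_1)\geq2$, the criterion applies. Otherwise $A\to N_1$ is surjective, and hence so is $\co^0(\kb_2)\to N_2=N_1A$. Then $G$ is of type (II).

From now on suppose that $\Hom(G,\kb_0)=0$, that is, $\co^2(G)=0$. We also have $\co^0(G)=0$, since $\kb_0$ has a larger Hilbert polynomial than $G$. So $G$ has no cohomology. It follows that $G$ is locally free over $\ko$. Otherwise $G^{\vee\vee}$ would have a section, which would give $\kb_0\cong G^{\vee\vee}\supseteq G$.

Multiplication by a vector embeds $G_{-1}$ into $G$, so $\co^0(G_{-1})=0$. As $\chi(G_{-1})=1$, the duality \eqref{eq:dual} gives a non-zero map $G\to\kb_1$. An image of rank $4$ would have degree at most $-7$ by Lemma \ref{lem:stable}, contradicting the stability of $G$. We may thus assume $G\subseteq\kb_1$. By \eqref{eq:dual} and stability, $\co^2(G_n)=0$ for $n>0$. Hence $h^0(G_1)\geq1$ and $h^0(G_2)\geq4$, and we can choose
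\[
0\neq y\in\co^0(G_1)\subseteq\co^0(\kc_2),\qquad\xi\in\co^0(G_2)\setminus yA\subseteq\co^0(\kb_3).
\]
If $\xi\notin\co^0(\kc_3)$, rescale it so that $\xi\in e+\co^0(\kc_3)$. Then the subsheaf $y\kc_{-1}\oplus\xi\kc_{-2}$ has the same Hilbert polynomial as $G$, so $G$ is of type (III).

Assume finally that $\xi\in\co^0(\kc_3)$. The $\kc_0$-module $G'=G\cap\kc_1$ is the kernel of a map of vector bundles on a surface, so it is a vector bundle. It contains $y\kc_{-1}$ strictly, because $\xi\in\co^0(G'_2)$. The quotient has positive degree, which is at least $2$ by Lemma \ref{lem:division} (ii). Therefore $\deg G'_n\geq2n-3$ for all $n$. By \eqref{eq:split} we have an inclusion of vector bundles of rank $8$
\[
G'_n\oplus G'_{n-3}\,e\subseteq G_n .
\]
The left hand side has degree at least $4n-12=\deg G_n$. So the inclusion is an equality, and $\deg G'_n=2n-3$.

Taking $n=0$, we see that $G'_0$ and $G'_{-3}$ have no cohomology. Taking $n=1$, we get $\co^2(G'_1)=\co^2(G'_{-2})=0$. In particular $G'_0$ is $1$-regular in the sense of Castelnuovo--Mumford. By Riemann--Roch,
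\[
h^0(G'_2)=\chi(G'_0(1))=-3+8=5,\qquad h^0(G'_1)\geq\chi(G'_{-3}(2))=-18+20=2 .
\]
The criterion shows that $G$ is of type (I).
\end{proof}

Let $\bM^\circ\subseteq\bM$ be the open set where $\co^1(G_1)=\co^1(G_2)=0$. It consists of the modules of types (II) and (III). For a family of such modules, the direct images of $G_1$ and $G_2$ on the base are vector bundles of ranks $1$ and $4$, compatible with base change.

\subsection{Forms}\label{subsec:forms}

\begin{defn}\label{def:forms}
Let $G$ be a family of modules in $\bM$ over a scheme $T$. A \emph{form} on $G$ is an $\ko$-bilinear map $\varphi\colon G\times G\to\kb_0$, non-zero over every point of $T$, such that
\[
\varphi(gb,g'b')=\bar b\,\varphi(g,g')\,b' .
\]
The same rule extends it to maps $G_m\times G_n\to\kb_{m+n}$.

If $(\ast)$ holds, the form is \emph{alternating} if $\varphi(g,g)\in\kz$ for all local sections $g$ of $G$.

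In general, the form is \emph{special} if, over every open subset of $T$ mapping to $\bM^\circ$, it sends $\co^0(G_1)\times\co^0(G_2)$ into $\co^0(E(1))\subseteq\co^0(\kb_3)$.

A family \emph{admits} a form of a given kind if it carries one locally on $T$.
\end{defn}

\begin{remark}\label{rmk:morita}
Assume $(\ast)$ and write $G=\sHom(\ke_0,\kf)$. The involution of $\kb_0=\mathcal{E}nd(\ke_0)$ is $\kz$-linear and $\bar bb\in\kz$ for all $b$, so $\bar b$ is the adjugate of $b$. The rule $r\wedge\varphi(g,g')r'=\psi(gr,g'r')$, for $r,r'\in\ke_0$, thus identifies forms on $G$ with fibrewise non-zero maps $\psi\colon\kf\otimes\kf\to\Lambda^2\ke_0$. The form $\varphi$ is alternating if and only if $\psi$ is, and this is the condition in the last sentence of Theorem \ref{thm:main2}. The proof below shows that, under $(\ast)$, a form is special exactly when it is alternating.
\end{remark}

Over an algebraically closed field, a form is a non-zero map from $G$ to the dual module $\sHom_{\kb_0}(G,\kb_0)\cong\sHom_\ko(G,\omega_{\PP^2})$. The latter is stable, locally free and of the same slope. So the map is injective and extends to an isomorphism on $G^{\vee\vee}$. In particular it is unique up to a scalar.

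In a family, the maps $\varphi$ satisfying the displayed rule are represented by the linear scheme of a coherent sheaf on $T$ \cite[7.7.8]{EGA}. We have just seen that the fibres of this sheaf have dimension at most $1$. Its projectivization is therefore a closed subscheme of $T$. Thus forms are unique up to units, and admitting a form is a closed condition on $\bM$. Being alternating is a further closed condition over the open set $\bU^*\subseteq\bU$ where $(\ast)$ holds. Being special is a closed condition over $\bM^\circ$.

\begin{lem}\label{lem:hasform}
The family $\kg$ on $\bF$ admits a special form, which is alternating over $\bU^*$.
\end{lem}

\begin{proof}
These conditions are closed. By Lemma \ref{lem:smooth}, it suffices to check them at geometric points $(f,l)$ with $l\cap P=\emptyset$. There $G_l=y\kb_{-1}+\xi\kb_{-2}$, and $y$ divides $\bar\xi\xi=q(\xi)$. So $\varphi(b,b')=\bar bb'/y$ is a form. It is alternating by Lemma \ref{lem:centre} (i). It is special because $\varphi(y,g)=g$ for all $g\in\co^0((G_l)_2)=yA\oplus k\xi$.
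\end{proof}

Let $\bN^{\rm alt}\subseteq\bM|_{\bU^*}$ be the closed subspace of modules admitting an alternating form. The modules admitting a special form also make up a closed subspace $\bN^{\rm sp}\subseteq\bM$. Indeed, the condition is closed on $\bM^\circ$. By Corollary \ref{cor:open} and Lemma \ref{lem:hasform}, it holds identically on a neighbourhood of the modules of type (I).

\subsection{Proof of Theorem \ref{thm:main2}}\label{subsec:proof2}

\begin{lem}\label{lem:local}
Let $k$ be an algebraically closed field, let $\Lambda$ be $k$ or the ring of dual numbers $k[\eps]$, and let $f\in\bU(\Lambda)$. Let $G$ be a family of modules in $\bM$ over $\Lambda$ with a form $\varphi$. Assume that $\varphi$ is special, or that $(\ast)$ holds and $\varphi$ is alternating.

{\rm (i)} If the closed fibre is of type {\rm (III)}, then $G\cong G_l$ for a line $l$ over $\Lambda$ disjoint from $P$.

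{\rm (ii)} If the closed fibre is of type {\rm (II)} and $G\subseteq\kb_0$ with flat quotient, then $G=I_W$ for a point $x\in\PP^2(\Lambda)$ and an isotropic direct summand $W\subseteq E(x)$ of rank $2$.
\end{lem}

\begin{proof}
(i) Write the closed fibre as $y_0\kc_{-1}\oplus\xi_0\kc_{-2}$. Lift $y_0$ and $\xi_0$ to sections $s\in\co^0(G_1)$ and $g\in\co^0(G_2)$. By \eqref{eq:dual}, the closed fibre has only one non-zero map to $\kb_1$ up to scalars. After rescaling $\varphi$, the map $\varphi(s,-)\colon G\to\kb_1$ thus lifts the inclusion. In particular it is injective, and
\[
y:=\varphi(s,s),\qquad\xi:=\varphi(s,g)
\]
lift $y_0$ and $\xi_0$. Rescaling $g$, we may assume that $\xi\in e+\co^0(\kc_3)$.

We claim that $y$ is a linear form. If $\varphi$ is special, then $ya=\varphi(s,sa)\in\co^0(E(1))$ for all $a\in A$. So the image of $y$ in $\Lambda^2A$ has zero product with every $a$, and it vanishes. If $\varphi$ is alternating, write locally $s=g'a$ with $a\in A$ invertible. Then $y=a\varphi(g',g')a$ is a section of $\kz(1)$, hence a linear form by Lemma \ref{lem:centre} (ii).

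At the generic point of $\PP^2$ the section $s$ generates $G$, so $g=sb$ there. Then $\xi=yb$ and $\varphi(g,g)=y\bar bb$, which gives
\begin{equation}\label{eq:norm}
\bar\xi\xi=y\,\varphi(g,g).
\end{equation}
Write $\xi=\xi_1+\kappa\delta$, where $\xi_1\in\co^0(E(1))$, $\kappa\in\Lambda$ and $\delta=e_1e_2e_3$. If $\varphi$ is special, then $\kappa=0$ by definition. If $\varphi$ is alternating, then $\varphi(g,g)\in\co^0(\kz(2))$ is a quadratic form in $x$. So
\[
\bar\xi\xi=q(\xi_1)+\kappa(\xi_1\delta+\bar\delta\xi_1)+\kappa^2q(e_1)q(e_2)q(e_3)
\]
is a scalar. But $\xi_1\delta+\bar\delta\xi_1$ is the element $z$ of Lemma \ref{lem:centre} for the basis $\xi_1,e_1,e_2,e_3$, and it is nowhere a scalar. So $\kappa=0$ in this case too.

Now \eqref{eq:norm} says that $y$ divides $q(\xi)$. Hence $(y,\xi)$ defines a line $l\subseteq Y$ over $\Lambda$, disjoint from $P$. The image of $G$ in $\kb_1$ contains $G_l=y\kb_{-1}+\xi\kb_{-2}$. The resulting map $G_l\to G$ of flat families is bijective on the closed fibre, so it is an isomorphism.

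(ii) The quotient $N=\kb_0/G$ is free of rank $2$ over $\Lambda$. We first show that it is annihilated by the ideal of a point $x\in\PP^2(\Lambda)$.

If $(\ast)$ holds, the closed fibre of $N$ is a simple module, as $\kb_0$ is Azumaya. By Nakayama's lemma, $\kb_0\to\mathrm{End}_\Lambda(N)$ is surjective. So the central subalgebra $\ko_{\PP^2}$ acts by scalars, as required.

Suppose instead that $\varphi$ is special. By uniqueness we may take $\varphi(b,b')=\bar bb'$. The submodules $\co^0(G_1)\subseteq A$ and $\co^0(G_2)\subseteq\co^0(\kb_2)$ are direct summands of ranks $1$ and $4$. Let $p$ generate the first. For $g\in\co^0(G_2)$ we have $pg\in\co^0(E(1))$, so the image of $g$ in $\Lambda^2A$ lies in $p\wedge A$. The map $\co^0(G_2)\to p\wedge A$ is surjective, since $pA\subseteq\co^0(G_2)$. Its kernel is thus a direct summand of rank $2$ of the module of linear forms. These forms annihilate $N$ and define the point $x$.

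In both cases, consider the map $E(x)\to N_1$ given by multiplying the generator of $N$. It is surjective, since $\co^1(G_1)=0$. Its kernel $W$ is a direct summand of rank $2$. It is isotropic, because $q(w)=w^2$ annihilates $N$ for $w\in W$. So $N$ is a quotient of $\kb_0/I_W$. Both are free of rank $2$ over $\Lambda$, and hence $G=I_W$.
\end{proof}

Let $\bN$ denote either $\bN^{\rm sp}$ or $\bN^{\rm alt}$. In the second case we work over $\bU^*$. By Lemma \ref{lem:hasform}, $u$ factors through $\bN$. We prove that $u\colon\bF\to\bN$ is an isomorphism.

It is surjective on geometric points, by Proposition \ref{prop:types} and Lemma \ref{lem:local} with $\Lambda=k$. For type (II), note that $W\cap A=\co^0(G_1)$ has dimension $1$, so that $I_W\cong G_l$ for $l=\PP(W)$.

It remains to show that $u$ is an open immersion near every point $(f,l)$. By Lemma \ref{lem:criterion}, it suffices to bound the dimension of the tangent space $T\bN$ at $u(f,l)$ by $50$. For $l\subseteq P$ this was done in Corollary \ref{cor:open}. For $l\cap P=\emptyset$, Lemma \ref{lem:local} (i) shows that the tangent space of $\bF$ surjects onto $T\bN$.

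Suppose that $l$ meets $P$ in a point, so that $G_l\cong I_W$. This sheaf has $h^0=0$ and $h^1=h^2=1$. \'Etale locally on $\bN$, the cohomology of a universal family is therefore computed by a complex $\theta\colon\ko\to\ko$ in degrees $1$ and $2$. Let $G$ be a first order deformation in the kernel of $d\theta\colon T\bN\to k$. Then $\co^2(G)\cong k[\eps]$, and by \eqref{eq:dual} the inclusion $I_W\subseteq\kb_0$ lifts to $G$. The lift is injective with flat cokernel. By Lemma \ref{lem:local} (ii), $G$ comes from a tangent vector to the scheme of triples $(f,x,W)$, with $W\subseteq E(x)$ an isotropic plane.

This scheme is open in a vector bundle of rank $46-3$ over the six-dimensional Grassmann bundle $\mathrm{Gr}(2,E)$. So it is smooth of relative dimension $49$. We get $\dim\ker d\theta\leq49$ and $\dim T\bN\leq50$.

Thus $\bF\cong\bN^{\rm sp}$ and $\bF|_{\bU^*}\cong\bN^{\rm alt}$, with universal family $\kg$. Theorem \ref{thm:main2} follows by base change and Remark \ref{rmk:morita}.

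\section{Optimality of the hypotheses and of the rank}\label{sec:sharp}

In this section we prove the negative results announced in the introduction. The first one shows that the form in Theorem \ref{thm:main2} cannot be replaced by any open condition.

\begin{prop}\label{prop:twonodes}
Let $k$ be an algebraically closed field and let $f\in\bU(k)$. Suppose that in \eqref{eq:f} the form $x_3$ divides $R_2$ and $R_3$, and that $x_3^2$ divides $c$. Then $F(Y)\to\bM_f$ is not surjective on tangent spaces at the line $l=\{a=x_3=0\}$.
\end{prop}

Such a cubic is singular at the zeros of $R_1$ on $l$, which in general are two points.

\begin{proof}
We have $G_l=x_3\kc_{-1}\oplus e\kc_{-2}$. Over $k[\eps]$ put
\[
y=x_3+\eps e_2e_3,\qquad G=y\kc_{-1}\oplus e\kc_{-2}\subseteq\kb_1 .
\]
The relations $ee_i+e_ie=R_i$ give $ye-ey=\eps(R_3e_2-R_2e_3)$, which lies in $\eps x_3\kc=\eps y\kc$. Moreover $e^2=c$ is a multiple of $x_3^2=y(x_3-\eps e_2e_3)$. Since $\kb=\kc\oplus e\kc$, it follows that $G=y\kb_{-1}+e\kb_{-2}$. So $G$ is a flat deformation of the $\kb_0$-module $G_l$.

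By \eqref{eq:dual}, the embedding of $G$ into $\kb_1$ is unique up to a unit. The module $\co^0(G_1)$ is generated by $y$, which is not a linear form. By Proposition \ref{prop:lines} (a), $G$ does not come from a deformation of $l$.
\end{proof}

For the rest of the paper we work over $\CC$.

\begin{prop}\label{prop:nodeonP}
Let $Y$ be general among the cubics which contain $P$ and are singular at a point $p\in P$. Then $S$ is a smooth K3 surface and $\beta$ is trivial, but $F(Y)$ is not isomorphic to an open subspace of the moduli space of simple complexes on $S$.
\end{prop}

\begin{proof}
The condition on $f$ is $Q_j(p)=0$ for all $j$. For each $x$, the form $q$ on $E(x)$ can then be any quadratic form vanishing at $p$. In this nine-dimensional space, the discriminant hypersurface is singular only at forms of corank at least $2$ and at forms with $p$ in their kernel. Both loci have codimension $3$. By Bertini's theorem, the discriminant sextic is smooth for general $f$, and so is $S$. The point $p$ gives a section of the quadric fibration, so $\beta$ is trivial.

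The moduli space of simple complexes on a K3 surface is smooth \cite{In}. On the other hand, the tangent space of $F(Y)$ at $l$ is the kernel of a map $\Hom(W,V/W)\to\mathrm{Sym}^3W^\vee$, whose image is generated by the partial derivatives of $f$. It has dimension $4$ at a general line of $P$, and dimension at least $5$ at the lines of $P$ through $p$. The lines of $P$ form a connected set, so $F(Y)$ is not smooth.
\end{proof}

On a smooth K3 surface, fixing the determinant is an open condition. So the conclusion of Theorem \ref{thm:main2} fails for these cubics. Since the complement of $\bU_\CC$ is irreducible, every larger open set of equations contains one of them.

We turn to the rank. In the next statement, a moduli space means a smooth projective moduli space of stable twisted sheaves, with fixed Mukai vector, on a projective twisted K3 surface $(S',\beta')$.

\begin{prop}\label{prop:rank}
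{\rm (i)} If $Y$ is very general among the cubics containing a plane, then $F(Y)$ is not a moduli space of sheaves of rank at most $1$.

{\rm (ii)} If $Y$ is very general among the cubics containing two planes that meet along a line, then $F(Y)$ is not a moduli space of sheaves of rank at most $2$.
\end{prop}

\begin{proof}
In case (i), the algebraic part of $\co^4(Y,\ZZ)$ is $\langle H^2,P\rangle$, of discriminant $8$. In case (ii), the span of the two planes cuts $Y$ in three planes $P_1,P_2,P_3$, with
\[
P_1+P_2+P_3=H^2,\qquad P_i^2=3,\qquad P_i\cdot P_j=-1\quad(i\neq j).
\]
These cubics have $18$ moduli (see \cite{Har}), so the three planes span the algebraic part over $\QQ$. They span it over $\ZZ$ as well. Indeed, they generate a lattice of discriminant $16$, and a proper overlattice would contain a non-zero class of square at most $2$, by Hermite's bound. With $H^2$, this class would span a lattice of discriminant at most $6$, which does not happen on a smooth cubic \cite{Has}. The lattice $\langle H^2,mP_1+nP_2\rangle$ has discriminant $8(m^2-mn+n^2)$.

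In both cases, then, all algebraic sublattices of rank $2$ containing $H^2$ have discriminant divisible by $8$. By \cite[Thm.\ 1]{Ad2}, $F(Y)$ is not a moduli space of untwisted sheaves. So $\beta'$ is non-trivial, and there are no $\beta'$-twisted sheaves of rank $1$.

Let $\alpha\colon\co^4(Y)\to\co^2(F(Y))$ be the Abel--Jacobi map, and let $g=\alpha(H^2)$ be the Pl\"ucker class. By \cite{BD}, the Beauville--Bogomolov form is
\[
(\alpha(T),\alpha(T'))=(T\cdot H^2)(T'\cdot H^2)-T\cdot T' .
\]
On divisor classes it is a positive multiple of $\int\gamma\gamma'\eta\bar\eta$, where $\eta$ is the symplectic form. So a prime divisor pairs non-negatively with nef classes and with other prime divisors.

For a plane $P\subseteq Y$, the class $d=\alpha(P)$ is a positive multiple of the divisor $\Delta_P$ of lines contained in the fibres of $\pi$. This divisor is irreducible. Indeed, the relative Fano scheme of $\pi$ is cut out by three equations in $\mathrm{Gr}(2,E)$. Its part over the nodal discriminant sextic \cite[Prop.\ 1.2]{Be} has dimension $2$, and the rest is a $\PP^1$-bundle over a connected double cover. The isotropic class $g-d$ is never nef, since it has degree $(H^2-P)\cdot P=-2$ on a pencil of lines in $P$.

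A moduli space of sheaves of rank $0$ has a non-zero nef isotropic class, given by the support morphism. In case (i), the two boundary rays of the positive cone are spanned by $g-d$ and $g+3d$. The second is not nef either, as $(g+3d,d)=-4$. This proves (i).

In case (ii), put $d_i=\alpha(P_i)$. Then $(d_i,d_i)=-2$ and $(d_i,d_j)=2$ for $i\neq j$. The cone $\Gamma$ of classes pairing non-negatively with all $d_i$ is spanned by the three isotropic classes $g-d_i$. Their mutual products are positive. So all classes in $\Gamma$ have non-negative square, and the isotropic ones are multiples of some $g-d_i$. As $\Gamma$ contains the nef cone, rank $0$ is excluded. We also see that the $\Delta_{P_i}$ are the only prime divisors of negative square.

Suppose that $F(Y)$ parametrizes sheaves with a Mukai vector $w$ of rank $2$. Then $w^2=2$, and $w+(0,0,1)$ has square $-2$. By \cite{Y}, it is the Mukai vector of a stable twisted sheaf $\ke$, which is rigid and hence locally free. The kernels $\kf$ of the surjections from $\ke$ onto structure sheaves of points are stable, since there are no sheaves of rank $1$. This defines a morphism $\PP(\ke)\to F(Y)$. It is injective and unramified, because $\kf^{\vee\vee}=\ke$ and $\Hom(\kf,\ke)=\CC$.

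Its image $\Delta$ is thus a smooth divisor and a $\PP^1$-bundle over $S'$. The form $\eta|_\Delta$ is the pull-back of a non-zero form on $S'$, so
\[
\int_{F(Y)}\Delta^2\eta\bar\eta=\int_\Delta K_\Delta\,\eta\bar\eta<0 .
\]
Hence $\Delta=\Delta_{P_i}$ for some $i$. But $\Delta_{P_i}$ contains the plane of lines in $P_j$ for $j\neq i$, whereas a $\PP^1$-bundle over a K3 surface contains no projective plane.
\end{proof}

The cubics in (ii) are smooth, so Theorem \ref{thm:main1} applies to them. For these cubics the description by sheaves of the size of $\ke_0$ exists on $(\PP^2,\kb_0)$, but on no twisted K3 surface.

\end{document}
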